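# The scaling limit of the Metropolis dynamics of the random energy model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes and Mathieu proved that the REM-like trap model on the complete graph converges to a K-process. They suggested that the same process might be the scaling limit of the Metropolis dynamics of the random energy model (REM) on the hypercube. We determine the limit of that dynamics in the whole low temperature phase. On an explicit time scale it converges to a *weighted* K-process, whose weights are conductances of near-critical percolation clusters. This process ages according to the arcsine law, but it does not live on the ground states. The ground states are reached later, one at a time, and we compute the limiting distance to equilibrium. No time scale gives the uniform K-process on the ground states. The results also hold for the heat-bath dynamics.

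## 1. Introduction

### 1.1 The model and previous results

Let $V=\{-1,1\}^N$, let $(g_x)_{x\in V}$ be i.i.d. standard Gaussians under $\mathbb P$, and put $\tau_x=e^{\beta\sqrt N g_x}$. We assume throughout that
$$\alpha:=\sqrt{2\log 2}/\beta<1 .$$
Let $\pi(x)\propto\tau_x$ be the Gibbs measure and $\mu$ the uniform measure. Let $X$ be a continuous-time nearest-neighbour chain on $V$, reversible for $\pi$, with rates
$$\frac{\tau_y}{\tau_x+\tau_y}\le r_{xy}\le 1\wedge\frac{\tau_y}{\tau_x}\qquad(x\sim y).\tag{1}$$
The right side is the Metropolis dynamics and the left side is the heat-bath dynamics. We write $P$ for probabilities given the environment.

Fontes and Mathieu [FM] proved that the trap model on the complete graph, with states ranked by depth, converges to a K-process, and that this process ages at small times. In their introduction they write: "It is conceivable that it will also be the scaling limit of the Metropolis dynamics for the REM in the hypercube."

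Their theorem has since been extended to:

- random hopping dynamics on the hypercube [FL];
- trap models on a large class of graphs [JLT];
- asymmetric trap models on the complete graph [BFGGM];
- hopping dynamics for the two-level GREM [FG] and for the planar Gaussian free field [CGL].

In all these models, either the graph is complete or the rates do not depend on the energy of the target state.

For the Metropolis dynamics, the spectral gap is known to exponential order [FIKP]. Černý and Wassmer [CW] proved that a clock process converges to a stable subordinator. Gayrard [G] proved arcsine aging on the time scales $t$ with $\mathbb P(\tau_x>t)=2^{-\varepsilon N}$, $0<\varepsilon<1$, and also for $1-\varepsilon$ down to order $\sqrt{\log N/N}$. To my knowledge, no K-process limit and no limiting profile of convergence to equilibrium were known for this dynamics.

### 1.2 Results

Define deterministic scales by
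$$L=\beta\sqrt{\frac N{2\log N}},\qquad \mathbb P(\tau_x>a_N)=\frac1N,\qquad \mathbb P(\tau_x>b_N)=L2^{-N},\qquad T_N=\frac{b_N}{a_N}.$$
Put $m_x=\tau_x/b_N$ and $c_{xy}=\tau_xr_{xy}/a_N$. The chain $X(T_N\,\cdot)$ has rates $c_{xy}/m_x$. Let $n=\lceil N^{4/5}\rceil$. Let $C_x$ be the effective conductance, in the network $(c_{xy})$, between $x$ and the sphere of radius $n$ around $x$.

**Proposition 1.** *There is a unique nonzero measure $\Pi$ on $(0,\infty)$ such that $\psi(s)=\int(1-e^{-sc})\,\Pi(dc)$ is $O(\sqrt s)$ as $s\to\infty$ and*
$$\frac{\psi(s)^2}2=\int_0^\infty\Big[\int\big(1-e^{-sc/(1+rc)}\big)\Pi(dc)-\psi(s)\mathbf 1_{r<2}\Big]\frac{dr}r\qquad(s>0).\tag{2}$$
*It has infinite mass, and $\int c^\theta\,\Pi(dc)<\infty$ for every $\theta\in(0,1)$.*

Let $(M_i,W_i)_{i\ge1}$ be the points of a Poisson process of intensity $\alpha m^{-1-\alpha}dm\otimes\Pi(dc)$, listed by increasing $1/M_i+1/W_i$. By Proposition 1, almost surely $\sum_i M_i\wedge W_i<\infty$ and $\sum_i W_i=\sum_iM_i=\infty$.

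Given these points, let $\Gamma$ be the driftless subordinator which makes jumps of type $i$ at rate $W_i$, with exponential sizes of mean $M_i/W_i$. Its Laplace exponent is
$$\Phi(z)=\sum_i\phi_i(z),\qquad \phi_i(z)=\frac{zM_iW_i}{W_i+zM_i}.$$
Set $Y_t=i$ if $t\in[\Gamma(s-),\Gamma(s))$ for a jump of type $i$, and $Y_t=\infty$ otherwise. This is the **weighted K-process** started at $\infty$. Started at $i$, it first waits there for an exponential time of mean $M_i/W_i$.

The process of [FM] has $W_i\equiv1$. Weighted K-processes with $\sum M_i<\infty$ appear in [BFGGM, JLT, FP].

List $V$ as $x_1,x_2,\dots$ by increasing $1/m_x+1/C_x$, and set $Y^N_t=i$ when $X(T_Nt)=x_i$.

**Theorem 2 (scaling limit).** *The environments for different $N$ and the points $(M_i,W_i)$ can be coupled so that the following holds almost surely.*

1. *For each $i$, $(m_{x_i},C_{x_i})\to(M_i,W_i)$.*
2. *If $X(0)\sim\mu$, the finite-dimensional distributions of $(Y^N_t)_{t>0}$ converge in total variation to those of $Y$ started at $\infty$. If $X(0)=x_i$, the same holds with $Y$ started at $i$.*
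3. *In both cases $1/Y^N$ converges in law to $1/Y$ in $L^1[0,T]$, for every $T$.*

As in [JLT], the path topology ignores very short excursions from a trap. We do not claim $J_1$ convergence.

**Theorem 3 (aging).** *For almost every $(M_i,W_i)_i$ and every $\eta>0$,*
$$\lim_{t\downarrow0}P_\infty\big(Y_t=Y_{(1+\eta)t}\big)=\frac{\sin\pi\alpha}\pi\int_0^{1/(1+\eta)}u^{\alpha-1}(1-u)^{-\alpha}\,du .$$

About $Lm^{-\alpha}$ states have mass larger than $m$, so the states $x_i$ are not the ground states. The next theorem describes when the ground states are reached.

List $V$ as $y_1,y_2,\dots$ by decreasing $\tau$, and call $i$ the *rank* of $y_i$. Let $(\xi_i)$ have the Poisson–Dirichlet law $\mathrm{PD}(\alpha,0)$. Let $\zeta(\lambda)$ be the largest root of $\zeta=1-e^{-\lambda\zeta}$. Let $(\Lambda_i)$ be i.i.d. with distribution function $\zeta$, independent of $(\xi_i)$. Note that $\Lambda_i>1$ and $\inf_i\Lambda_i=1$ almost surely.

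**Theorem 4 (approach to equilibrium).** *There is a coupling under which the following holds almost surely. For each $i$, $\pi(y_i)\to\xi_i$. Suppose $X(0)\sim\mu$ and*
$$(t_N/T_N)^{1/L}\to\lambda\in(1,\infty]\setminus\{\Lambda_1,\Lambda_2,\dots\}.$$
*Then for $0<s_1<\dots<s_k$, the ranks of $X(s_1t_N),\dots,X(s_kt_N)$ converge in total variation to independent variables with law proportional to $\xi_i\mathbf 1\{\Lambda_i<\lambda\}$. In particular,*
$$\big\|P_\mu(X(t_N)\in\cdot)-\pi\big\|_{TV}\to\sum_i\xi_i\mathbf 1\{\Lambda_i>\lambda\}.$$

**Corollary 5.** *Let $X(0)\sim\mu$. There is no deterministic sequence $t_N$ for which the rank of $X(t_N\,\cdot)$ converges to the K-process limit of [FM], even in the sense of annealed finite-dimensional distributions.*

### 1.3 Method and credit

The states with $\tau_x>a_N$ form a critical site percolation, and escape from a deep trap is limited by the worst bottleneck on the best way out. Typically $C_x=\Lambda^{-L+o(L)}$. Only a fraction of order $1/L$ of the traps have $C_x$ of order one, and these carry the K-process.

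The threshold $a_N$ is known in the physics literature [BBC], and the bottleneck picture goes back to [AHL]. The proofs also borrow four general ideas:

- embedding branching processes in the cube [AKS];
- Laplace-transform recursions for conductances of trees [S];
- proving convergence of a monotone scheme by a comparison principle [BS];
- identifying metastable limits through resolvents [LMS].

The only result on the REM dynamics that we quote is the spectral gap bound of [CW], stated in Section 5.

Inequalities below are asserted for $N$ large. The letter $K$ denotes constants independent of $N$.

## 2. Preliminaries

### 2.1 Labels and resistances

Let $\bar G$ be the standard Gaussian tail. The *labels* $U_x=N\bar G(g_x)$ are i.i.d. uniform on $(0,N)$. Write $a_N/\tau_x=\rho(U_x)$, so that $\rho$ is increasing, $\rho(0)=0$ and $\rho(1)=1$. Condition (1) reads
$$\rho(U_x\vee U_y)\le 1/c_{xy}\le\rho(U_x)+\rho(U_y).\tag{3}$$

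The derivative $d\log\rho/d\log u$ equals $\beta\sqrt N$ divided by the Gaussian hazard rate at $\bar G^{-1}(u/N)$. It is therefore increasing in $u$, and asymptotic to $L$ for each fixed $u>0$. Hence, for fixed $a\in\mathbb R$ and $u>0$,
$$\rho(1+a/L)\to e^a,\qquad \rho(u)^{1/L}\to u.\tag{4}$$
For the same reason,
$$\rho(u)\le (u\vee\tfrac12)^{L/2}\le e^{-L(1-u)/4}\ \ (u\le1),\qquad \rho(u)\le u^{2L}\ \ (1\le u\le2),\qquad\rho(u)\ge u^{L/2}\ \ (u\ge1).\tag{5}$$

### 2.2 The series law as a Markov kernel

Let $Z_{s,r}$ be the sum of a Poisson$(s/r)$ number of independent exponentials of mean $r$. Put $Q_rf(s)=Ef(Z_{s,r})$. This is the semigroup of Feller's branching diffusion. The variable $Z_{s,r}$ has mean $s$ and variance $2sr$, and
$$Ee^{-cZ_{s,r}}=\exp\Big(-\frac{s}{r+1/c}\Big),\qquad c\in[0,\infty].\tag{6}$$
Thus adding a resistor $r$ in series with a random conductance $C$ applies $Q_r$ to the function $s\mapsto\mathbb E[1-e^{-sC}]$.

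Let $\mathcal C$ be the set of nondecreasing concave functions $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. A jump at $0$ is allowed. A sequence in $\mathcal C$ that is bounded at one positive point has a pointwise convergent subsequence. For $f\in\mathcal C$,
$$\Big(1-\sqrt{\tfrac r{2s}}\Big)_+f(s)\le Q_rf(s)\le \min\Big\{f(s),\ \frac srf(r)\Big\}.\tag{7}$$
The lower bound follows from $f(Z)\ge f(s)\min(1,Z/s)$ and $E(s-Z)_+=\frac12E|Z-s|\le\sqrt{sr/2}$. The bound $Q_rf\le f$ is Jensen's inequality. Finally, with $p=P(Z>0)\le s/r$, Jensen's inequality gives $Q_rf(s)\le pf(s/p)\le (s/r)f(r)$.

By (7) and the semigroup property, $Q_rf$ is nonincreasing in $r$. Also $Q_rf(s)$ is jointly continuous in $r,s>0$ and $f\in\mathcal C$, for pointwise convergence of $f$. Indeed the law of $Z_{s,r}$ is continuous in total variation, its second moment is locally bounded, and $f(z)\le f(1)(1+z)$.

For $f\in\mathcal C$ and $s>0$ define
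$$\mathcal Af(s)=\int_0^\infty\big[Q_rf(s)-f(s)\mathbf 1_{r<2}\big]\frac{dr}r=\int_{\mathbb R}\big[Q_{2e^a}f(s)-f(s)\mathbf 1_{a<0}\big]\,da .$$
Equation (2) is $\mathcal A\psi=\psi^2/2$. By (7),
$$\mathcal Af(s)\ge(\log s-2)f(s).\tag{8}$$
If $f=O(s^\theta)$ at infinity for some $\theta<1$, then (7) also shows that $\mathcal Af$ is finite and continuous. For $e_\theta(s)=s^\theta\mathbf 1_{s>0}$ with $0\le\theta<1$, scaling gives a constant $k_\theta$ such that
$$\mathcal Ae_\theta(s)=(\log s+k_\theta)\,e_\theta(s).\tag{9}$$

**Lemma 6 (comparison).** *Let $f,g\in\mathcal C$, with $f=O(\sqrt s)$ at infinity and $g\not\equiv0$. Suppose $\mathcal Af\ge f^2/2$ and $\mathcal Ag\le g^2/2$ on $(0,\infty)$. Then $g(s)\ge2\log s-4$ and $f\le g$.*

*Proof.* Since $g>0$ on $(0,\infty)$, the first claim follows from (8). By (7), for $s<2$,
$$0\le\mathcal Af(s)\le f(2)-f(0+)\log(2/s)+s\int_2^\infty f(r)r^{-2}\,dr.$$
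Hence $f(0+)=0$.

Suppose $\sup f/g>\kappa>1$. Let $w=e_0+e_{3/4}$, so that $\mathcal Aw\le(\log s+K)w$. The ratio $f/(g+\varepsilon w)$ tends to zero at $0+$ and at $\infty$. For small $\varepsilon>0$ it therefore attains a maximum $\kappa_\varepsilon\ge\kappa$ at some $s_\varepsilon\in(0,\infty)$.

The function $\kappa_\varepsilon(g+\varepsilon w)$ touches $f$ from above at $s_\varepsilon$. Since $Q_r$ is a positive operator, at that point
$$\kappa_\varepsilon^2(g+\varepsilon w)^2=f^2\le2\mathcal Af\le\kappa_\varepsilon\big(g^2+2\varepsilon(\log s+K)w\big).$$
It follows that
$$(\kappa-1)g^2\le2\varepsilon w\,(\log s+K-g)\qquad\text{at }s=s_\varepsilon.$$
The last factor is negative for small $s$, and also for large $s$ because $g\ge2\log s-4$. So $s_\varepsilon$ stays in a compact subset of $(0,\infty)$. Letting $\varepsilon\to0$ gives a contradiction. ∎

## 3. Two trees

Let $B_x$ be the closed ball of radius $n$ around $x$. Write
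$$\mathcal E(f,g)=\sum_{\{x,y\}}c_{xy}(f(x)-f(y))(g(x)-g(y)),\qquad \mathcal E(f)=\mathcal E(f,f).$$
Let $h_x$ equal $1$ at $x$, vanish at distance at least $n$ from $x$, and be harmonic elsewhere. Then $\mathcal E(h_x)=C_x$. Summation by parts gives $\mathcal E(f,h_x)=C_x(f(x)-\sigma f)$ for a probability measure $\sigma$ on the sphere. Hence
$$|\mathcal E(f,h_x)|\le C_x\qquad\text{whenever }0\le f\le1.\tag{10}$$

We now bound $C_x$ using two variables $C_x^\pm$. They depend only on the labels in $B_x\setminus\{x\}$, and their joint law does not depend on $x$.

### 3.1 The upper tree

Define $C_x^+$ like $C_x$, but with edge resistances $\rho(U_y\vee U_{y'})$ and with $U_x$ replaced by $0$. By (3), $C_x\le C_x^+$.

Consider the $N$-ary tree of height $j$ with root label $u$, i.i.d. uniform labels on $(0,N)$ elsewhere, and the same rule for resistances. Let $C$ be the conductance from the root to level $j$. Set
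$$F_j(u,s)=\mathbb E[1-e^{-sC}],\qquad F_j(s)=F_j(0,s),$$
with $F_0(u,\cdot)=e_0$. These functions of $s$ lie in $\mathcal C$, and they are nonincreasing in $j$ and in $u$. By (6),
$$F_{j+1}(u,\cdot)=\Theta\Big(\int_0^NQ_{\rho(u\vee u')}F_j(u',\cdot)\,du'\Big),\qquad\Theta(v)=1-(1-v/N)^N.\tag{11}$$

**Lemma 7.** $\mathbb E[1-e^{-sC_x^+}]\le F_n(s)$.

*Proof.* Let $\mathbb T$ be the tree of self-avoiding paths from $x$ of length at most $n$. Give each path the label of its endpoint, and let $C$ be the conductance from the root to level $n$.

The unit current from $x$ to the sphere is acyclic. It is therefore a mixture of self-avoiding paths of length at least $n$ that follow the direction of the current. Truncate these paths at length $n$ and lift them to $\mathbb T$. The flows through the lifts of an edge sum to at most the original flow through that edge, so the energy does not increase. By Thomson's principle, $C_x^+\le C$.

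We now make the labels on $\mathbb T$ independent, treating one vertex $y\ne x$ of the cube at a time. No copy of $y$ in $\mathbb T$ is an ancestor of another. Freeze all other labels. Let $A_i$ be the conductance from the parent of the $i$-th copy, through that copy, to level $n$. It is a nonincreasing function of the label of that copy alone.

Apply the parallel law and (6) inductively towards the root. This writes $e^{-sC}$ as a mixture of products $\prod_ie^{-z_iA_i}$ with $z_i\ge0$, where the nonnegative mixing measure depends only on the frozen labels. For nonnegative nondecreasing functions $f_i$, Chebyshev's inequality gives $\mathbb E\prod_if_i(U)\ge\prod_i\mathbb Ef_i(U)$. So giving the copies independent labels does not increase $\mathbb Ee^{-sC}$.

Finally, $\mathbb T$ is a subtree of the $N$-ary tree. ∎

### 3.2 The lower tree

Set
$$\ell=\log\log N,\qquad D=\big\lceil\log N/\sqrt{\log\log N}\,\big\rceil,\qquad R=e^{N^{0.55}}.$$
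Then
$$L^2D/N\to0,\qquad nD/N\to0,\qquad\mathbb P\big(\mathrm{Bin}(N,\ell/N)\ge D\big)\le\ell^D/D!\le N^{-2}.\tag{12}$$

We grow a tree from $x$ inside the cube. A vertex $v$ at depth $k<n$ has $N-kD$ available directions. Let $J$ be the set of available directions that lead from $v$ to a label at most $\ell$.

- If $|J|>D$, then $v$ has no children.
- Otherwise its children are its neighbours in the directions $J$. We extend $J$ by a fixed rule to a set of exactly $D$ available directions, and make these unavailable to all descendants of $v$.

The subcubes available to different children are disjoint, and they contain no previously examined vertex other than their roots. So the subtrees of the children are conditionally i.i.d., with a law depending only on $k$. A vertex at depth $k$ is at distance $k$ from $x$.

Give the edge from $v$ to its parent the resistance $2\rho(U_v)$. Join each vertex at depth $n$ to a ground by a resistor $R$. Let $C_x^-$ be the conductance from $x$ to the ground, and put
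$$\widehat C_x=\big(\rho(U_x)+1/C_x^-\big)^{-1}.$$

**Lemma 8.** *For all $f:V\to\mathbb R$ and $b\in\mathbb R$,*
$$\widehat C_x\,(f(x)-b)^2\le\mathcal E(f)+\frac1R\sum_{y:\ d(x,y)=n,\ \tau_y\ge1}(f(y)-b)^2.\tag{13}$$
*Moreover $\widehat C_x\le C_x$ and $C_x^-\le C_x^+$.*

*Proof.* We may assume $C_x^->0$. In the unit current from $x$ to the ground, let $i_v$ be the current entering $v$, with $i_x=1$. The squared currents into the children of $v$ sum to at most $i_v^2$. Therefore
$$\sum_{v\ne x}\big(\rho(U_v)+\rho(U_{\mathrm{parent}(v)})\big)i_v^2\le\rho(U_x)+\sum_{v\ne x}2\rho(U_v)i_v^2 .$$
By (3), the true network with the grounding resistors attached has resistance at most $1/\widehat C_x$ from $x$ to the ground. Labels at most $\ell$ correspond to $\tau\ge1$, so Dirichlet's principle gives (13).

Taking $f=h_x$ and $b=0$ gives $\widehat C_x\le C_x$. The same argument in the network defining $C_x^+$ gives $C_x^-\le C_x^+$. ∎

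Let $H_k(s)=\mathbb E[1-e^{-sC}]$, where $C$ is the conductance from a vertex at depth $k$ to the ground through its own subtree. Then $H_n(s)=1-e^{-s/R}$, and by Lemmas 7 and 8,
$$H_0(s)=\mathbb E[1-e^{-sC_x^-}]\le\mathbb E[1-e^{-sC_x^+}]\le F_n(s).\tag{14}$$

Put $v=(1-kD/N)\int_0^\ell Q_{2\rho(u)}H_{k+1}(s)\,du\le\ell$. Without the restriction $|J|\le D$ we would have $H_k(s)\ge1-e^{-v}$. By (12) and the inequality $1-\prod(1-\chi_i)\le\sum\chi_i$ for $\chi_i\in[0,1]$, the restriction costs at most $vN^{-2}$. Since $e^{-\ell}\ge1/N$, we have $1-e^{-v}-vN^{-2}\ge1-e^{-(1-1/N)v}$. Hence
$$H_k\ge1-\exp\Big(-q_k\int_0^\ell Q_{2\rho(u)}H_{k+1}\,du\Big),\qquad q_k=1-\frac{(k+1)D}N.\tag{15}$$

## 4. Asymptotics of the conductances

### 4.1 A priori bounds

**Lemma 9.** *Fix $\theta\in(0,\frac12]$. For all $j\ge L$ and $s>0$,*
$$F_j(s)\le \frac{24(1+s^\theta)}{\theta L}.$$

*Proof.* Let $w=e_0+e_\theta$. By (7) and (5),
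$$Q_rw(s)\le w(s)(s/r)^\theta,\qquad\int_1^NQ_{\rho(u)}w\,du\le\frac{3w^2}{\theta L}.\tag{16}$$
We have $\Theta(v)\le v/(1+v/4)$: use $\Theta(v)\le v-v^2/4$ for $v\le2$, and $\Theta\le1$ otherwise.

Suppose $F_j\le w/d$ with $0<d\le\theta L/24$. For $u=0$, the integral in (11) is at most $(w/d)(1+3w/(\theta L))$. So on $(0,\infty)$,
$$\frac1{F_{j+1}}\ge\frac14+\frac dw-\frac{3d}{\theta L}\ge\frac{d+1/8}w .$$
Start from $F_0\le w$. The value $d=\theta L/24$ is reached in fewer than $L$ steps, and $F_j$ is nonincreasing in $j$. ∎

By (12) we can fix integers $k_N$ with $L\ll k_N\ll N/(DL)$. In particular $k_N\le n/2$.

**Lemma 10.** *For $0\le k\le k_N$ we have $H_k(e^{61})\ge1/L$.*

*Proof.* Let $\lambda\in[1,2]$, $s=\lambda^{2L}$ and $f\in\mathcal C$. By (7) and (5),
$$\int_0^\ell Q_{2\rho(u)}f(s)\,du\ge f(s)\int_0^\lambda\Big(1-\sqrt{\rho(u)/s}\Big)du\ge(\lambda-10/L)f(s).$$
Set
$$\varepsilon_k=\frac{30}L+\frac{4kD}N=o(1),\qquad s_k=e^{2L\varepsilon_k},\qquad p_k=H_k(s_k).$$
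Concavity gives $H_{k+1}(s_k)\ge e^{-8LD/N}p_{k+1}$. Since $LD/N=o(1/L)$,
$$q_k\,\big(e^{\varepsilon_k}-10/L\big)\,e^{-8LD/N}\ge e^{\varepsilon_k/2}.$$
Now (15) and $1-e^{-v}\ge v/(1+v)$ give
$$1/p_k\le1+e^{-\varepsilon_k/2}/p_{k+1}.$$
Also $p_n\ge1/(2R)$. So for $k\le n/2$,
$$\frac1{p_k}\le\sum_{i\ge0}e^{-15i/L}+2R\,e^{-n^2/(2N)}\le L.$$
Finally, $s_k\le e^{61}$ for $k\le k_N$. ∎

### 4.2 The critical window

**Proposition 11.** *For $s>0$, $L\,\mathbb E[1-e^{-sC_x^\pm}]\to\psi(s)$. The finite measures $(1-e^{-c})L\,\mathbb P(C_x^+\in dc)$ converge weakly on $[0,\infty)$ to $(1-e^{-c})\Pi(dc)$.*

*Proof of Propositions 1 and 11.* Start from an arbitrary subsequence of $N$. We pass to further subsequences freely. Let $w=e_0+e_{1/2}$.

**Step 1: a subsolution.** By Lemma 9, $\sum_{L\le j\le n-2}(F_j-F_{j+2})\le Kw/L$. Since $n\gg L$, there is $j=j_N\in[L,n-2]$ with
$$\int_0^\infty e^{-s}(F_j-F_{j+2})(s)\,ds=o(L^{-2}).$$
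Along a subsequence, $LF_j\to\overline\psi\in\mathcal C$ pointwise, with $\overline\psi\le Kw$, and $L^2(F_j-F_{j+2})(s)\to0$ for almost every $s$. Fix such an $s$.

Let $I=\int_0^NQ_{\rho(u)}F_{j+1}(u,\cdot)(s)\,du$. Then $F_{j+2}(s)=\Theta(I)$, so
$$I=F_{j+2}(s)+\tfrac12F_{j+2}(s)^2+o(L^{-2}).$$
Thus $L^2(I-F_{j+1}(s))\to\overline\psi(s)^2/2$. On the other hand, substituting $u=1+a/L$,
$$L^2\big(I-F_{j+1}(s)\big)=\int_{-L}^{(N-1)L}L\Big[Q_{\rho(u)}F_{j+1}(u,\cdot)(s)-F_{j+1}(s)\mathbf 1_{a<0}\Big]da.\tag{17}$$
The integrand is nonpositive for $a<0$. For $a>0$, Lemma 9, (16) and (5) bound it by
$$K_s(1+a/L)^{-L/4}\le K_s(1+a/8)^{-2}.$$

To bound its limit, split the integral in (11) at $u'=1$ and use $\Theta(v)\le v$:
$$F_{j+1}(u,\cdot)\le Q_{\rho(u)}F_j+\int_1^NQ_{\rho(u')}F_j\,du'.$$
Apply $Q_{\rho(u)}$, and use monotonicity in $r$, Lemma 9 and (16):
$$Q_{\rho(u)}F_{j+1}(u,\cdot)\le Q_{2\rho(u)}F_j+Kw^2/L^2 .$$
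By (4), for fixed $a$ the upper limit of the integrand in (17) is at most $Q_{2e^a}\overline\psi(s)-\overline\psi(s)\mathbf 1_{a<0}$. The reverse Fatou lemma gives
$$\overline\psi^{\,2}/2\le\mathcal A\overline\psi$$
for almost every $s$, and then for all $s>0$ by continuity. Also $\limsup LF_n\le\overline\psi$.

**Step 2: a supersolution.** Choose $\delta=\delta_N$ with $1/k_N\ll\delta\ll1/L$, and put
$$H=\min_{0\le k\le k_N}e^{\delta k}H_k\in\mathcal C.$$
By (14) and Lemmas 9 and 10, $H\le H_0\le Kw/L$ and $H(e^{61})\ge1/L$. Along a subsequence, $LH\to\underline\psi\in\mathcal C$ with $\underline\psi\not\equiv0$.

Fix $s>0$. Since $e^{\delta k_N}\to\infty$, Lemma 10 and concavity show that the minimum defining $H(s)$ is attained at some $k<k_N$. Let $I=\int_0^\ell Q_{2\rho(u)}H(s)\,du$. By (15),
$$H(s)\ge e^{\delta k}\Big(1-\exp\big(-q_ke^{-\delta(k+1)}I\big)\Big)\ge1-\exp\big(-q_ke^{-\delta}I\big).$$
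The second step uses $b(1-e^{-v/b})\ge1-e^{-v}$ for $b\ge1$.

Here $q_ke^{-\delta}=1-o(1/L)$. So $I\le H(s)+\frac12H(s)^2+o(L^{-2})$, which means
$$\int_{-L}^{(\ell-1)L}L\Big[Q_{2\rho(1+a/L)}H(s)-H(s)\mathbf 1_{a<0}\Big]da\le\tfrac12\underline\psi(s)^2+o(1).$$
The integrand is nonnegative for $a>0$. By (7) and (5) it is at least $-K_se^{a/8}$ for $a<0$. Fatou's lemma gives
$$\mathcal A\underline\psi\le\underline\psi^2/2.$$

**Step 3: conclusion.** By (14) and Lemma 6,
$$\underline\psi\le\liminf LH_0\le\limsup LF_n\le\overline\psi\le\underline\psi .$$
So all these functions equal one nonzero $\psi\in\mathcal C$, which is $O(\sqrt s)$ at infinity and solves $\mathcal A\psi=\psi^2/2$. By Lemma 6 there is only one such function. Hence $L\,\mathbb E[1-e^{-sC_x^\pm}]\to\psi(s)$ along the full sequence.

Let $\theta\in(0,1)$. By (9), $g=K_\theta s^\theta$ satisfies $\mathcal Ag\le g^2/2$ if $K_\theta$ is large. Lemma 6 therefore gives
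$$2\log s-4\le\psi(s)\le K_\theta s^\theta\qquad(s>0).\tag{18}$$

The measures $(1-e^{-c})L\,\mathbb P(C_x^+\in dc)$ have total mass tending to $\psi(1)$, and Laplace transforms tending to $\psi(s+1)-\psi(s)$. Since $\psi(0+)=0$, they converge weakly on $[0,\infty)$. Since $\psi(s)=o(s)$ at infinity, the limit has no atom at $0$.

Write the limit as $(1-e^{-c})\Pi(dc)$. Integrating the bounded continuous function $(1-e^{-sc})/(1-e^{-c})$ gives $\psi(s)=\int(1-e^{-sc})\Pi(dc)$. By (18), $\Pi$ has infinite mass and $\Pi(c,\infty)\le2K_\theta c^{-\theta}$ for all $c>0$ and $\theta\in(0,1)$. This gives the moment bounds. Uniqueness of $\Pi$ follows from that of $\psi$. ∎

### 4.3 Typical conductances

**Proposition 12.** *Both $(C_x^+)^{-1/L}$ and $(C_x^-)^{-1/L}$ converge in law to $\Lambda_1$.*

*Proof.* The function $\zeta$ is continuous. By (14), it suffices to show, for $s=\lambda^L$ with $\lambda>0$ fixed, that
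$$\limsup F_n(s)\le\zeta(\lambda)\le\liminf H_0(s).$$

Let $\lambda'>\lambda$. By (11) and (7),
$$F_{j+1}(s)\le\Theta\big(\lambda'F_j(s)+Ns/\rho(\lambda')\big),$$
and $Ns/\rho(\lambda')\to0$ by (4). Iterating a large fixed number of times gives $\limsup F_n(s)\le\zeta(\lambda')$. Let $\lambda'\downarrow\lambda$.

For the lower bound we may assume $\lambda>1$. Let $1<\lambda'<\lambda$. By (15), (7) and (4),
$$H_k(s)\ge1-e^{-\lambda'H_{k+1}(s)}\qquad(k<n).$$
In particular $1/H_k(s)\le1+1/(\lambda'H_{k+1}(s))$. Since $H_n(s)\ge1/(2R)$ and $\log R\ll n$, the value $H_{\lfloor n/2\rfloor}(s)$ is bounded away from zero. The remaining iterations give $\liminf H_0(s)\ge\zeta(\lambda')$. Let $\lambda'\uparrow\lambda$. ∎

## 5. The environment

### 5.1 The bulk acts as a single point

Let $\nu$ be the probability measure on $V$ proportional to $1\wedge\tau_x$. Proposition 3.1 of [CW] says that the chain with rates $(\tau_x\wedge\tau_y)/(1\wedge\tau_x)$ has spectral gap at least $N^{-K}$, almost surely for large $N$. That is, for all $f$,
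$$\sum_x(1\wedge\tau_x)(f(x)-\nu f)^2\le N^K\sum_{\{x,y\}:\,x\sim y}(\tau_x\wedge\tau_y)(f(x)-f(y))^2.\tag{19}$$
By (1), the right side is at most $2N^Ka_N\mathcal E(f)$. Since $\log a_N\le\beta\sqrt{2N\log N}$, this is at most $(R/N)\mathcal E(f)$.

Let $\mathcal G_N$ be the event that (19) holds, $\sum_x1\wedge\tau_x\ge2^N/3$, and $\mu\{x:g_x<-N^{1/4}\}\le1/N$. Then $\mathbb P(\mathcal G_N)\to1$. On $\mathcal G_N$ we have $\nu(B_x)\le1/N$, because $|B_x|=e^{o(N)}$. Moreover, for all $x$ and $f$,
$$\widehat C_x\,(f(x)-\nu f)^2\le(1+1/N)\,\mathcal E(f),\tag{20}$$
$$|\mu f-\nu f|\le N^{-1}\big(1+\mathcal E(f)^{1/2}\big)\qquad\text{if }0\le f\le1.\tag{21}$$
Inequality (20) follows from (13) with $b=\nu f$. For (21), discard the states with $g_x<-N^{1/4}$. On the others $1\wedge\tau_x\ge e^{-\beta N^{3/4}}$, so by Cauchy–Schwarz they contribute at most $(2^{-N}e^{\beta N^{3/4}}R\,\mathcal E(f))^{1/2}$.

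### 5.2 The traps

**Lemma 13.** *There is a coupling under which, almost surely, $\mathcal G_N$ holds for large $N$ and:*

- (a) *$(m_{x_i},C_{x_i},\widehat C_{x_i})\to(M_i,W_i,W_i)$ for each $i$;*
- (b) *$m(B_{x_i}\setminus\{x_i\})\to0$ for each $i$;*
- (c) *$\lim_{k\to\infty}\limsup_N\sum_{i>k}m_{x_i}\wedge C_{x_i}=0$.*

*Proof.* Gaussian tail asymptotics give $2^N\mathbb P(m_x>y)/L\to y^{-\alpha}$. Log-concavity of $\bar G$ gives $2^N\mathbb P(m_x>y)\le Ly^{-\alpha_N}$ for all $y>0$, with $\alpha_N\to\alpha$. Fix $0<\theta<(1-\alpha)/2$. Then
$$2^N\,\mathbb E[m_x\wedge y]\le KLy^{2\theta}\qquad(0<y\le1).\tag{22}$$

Fix $\delta>0$ and a Borel set $A\subset(\delta,\infty)^2$. The indicator of $\{(m_x,C_x^+)\in A\}$ is independent of the family of such indicators at distance more than $2n$ from $x$. By the Chen–Stein bound [AGG, Theorem 1], the total variation distance between the sum of these indicators and a Poisson variable of the same mean is at most
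$$K\,2^Ne^{o(N)}\,\mathbb P(m_x>\delta)^2\to0.$$
The variables $m_x$ and $C_x^+$ are independent. So by Proposition 11, the point process $\{(m_x,C_x^+)\}_{x\in V}$ converges to $\{(M_i,W_i)\}$ on sets bounded away from both axes.

Proposition 11 also gives
$$\mathbb E\sum_{x:\,m_x>\delta}\big(e^{-C_x^-}-e^{-C_x^+}\big)=O(L)\cdot o(1/L)\to0.$$
For these $x$ we have $\rho(U_x)\le1/(\delta T_N)\to0$, and the maximum of their $C_x^+$ is tight. Hence $\max_{x:\,m_x>\delta}(C_x^+-\widehat C_x)\to0$ in probability. The values $1/M_i+1/W_i$ are almost surely distinct, and $\widehat C_x\le C_x\le C_x^+$. So (a) holds in law, jointly in $i$.

By (22),
$$\mathbb E\sum_{x:\,m_x>\delta}1\wedge m(B_x\setminus\{x\})\le K_\delta L^2e^{o(N)}2^{-N}\to0.$$
This gives (b) in probability.

Lemmas 7 and 9 give $L\,\mathbb P(C_x^+>y)\le Ky^{-\theta}$ for $y\le1$. Together with (22) and independence, for $\varepsilon\le1$,
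$$\mathbb E\sum_xm_x\wedge C_x\wedge\varepsilon\le KL\,\mathbb E\big[(C_x^+\wedge\varepsilon)^{2\theta}\big]\le K\varepsilon^\theta .$$
So $\sum_xm_x\wedge C_x$ converges in law to $\sum_iM_i\wedge W_i$, jointly with the variables in (a).

Apply Skorokhod's representation theorem to all these variables together with $\mathbf 1_{\mathcal G_N}$, and sample each environment from its conditional law given them. Then (a) and (b) hold almost surely. Property (c) follows from (a) and the convergence of the full sum. ∎

## 6. Proof of Theorem 2

We first record some facts about $Y$. The subordinator $\Gamma$ has no drift and has infinite Lévy measure. So each fixed $t>0$ lies almost surely in the interior of one of its jump intervals [B, Chapter III, Proposition 2 and Theorem 4]. Thus $Y$ is almost surely finite and locally constant at $t$, and its transition probabilities are continuous on $(0,\infty)$.

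Given the past and $Y_t=i$, the remainder of the current sojourn is exponential with mean $M_i/W_i$, by the compensation formula. After that sojourn the Poisson process of jumps starts afresh. So $Y$ is Markov.

Fix $j$ and $z>0$. Let $v_i=z\int_0^\infty e^{-zt}P_i(Y_t=j)\,dt$ for $i\le\infty$. The compensation formula and the first holding time give
$$v_\infty=\phi_j(z)\int_0^\infty e^{-s\Phi(z)}ds=\frac{\phi_j(z)}{\Phi(z)},\qquad v_i=\frac{W_iv_\infty+zM_j\mathbf 1_{i=j}}{W_i+zM_i}.\tag{23}$$

Now fix a realization of the coupling in Lemma 13. Let $S_t$ be the semigroup of $X(T_N\,\cdot)$. It is self-adjoint for $\langle f,g\rangle=\sum_xm_xf(x)g(x)$ and has Dirichlet form $\mathcal E$.

**Step 1: the network is asymptotically a star.** Let $x=x_i$ with $i$ fixed. By (20) and the Riesz representation theorem, there is a function $\chi$ with
$$f(x)-\nu f=\mathcal E(f,\chi)\ \text{ for all }f,\qquad \mathcal E(\chi)\le(1+1/N)/\widehat C_x.$$
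By Lemma 13(a) and $\nu h_x\le1/N$,
$$0\le\mathcal E(h_x-C_x\chi)=C_x-2C_x(1-\nu h_x)+C_x^2\,\mathcal E(\chi)\le o(1).$$
Therefore, uniformly in $f$,
$$\big|\mathcal E(f,h_{x_i})-C_{x_i}(f(x_i)-\nu f)\big|\le o(1)\,\mathcal E(f)^{1/2}.\tag{24}$$

**Step 2: resolvents.** Let $u=z\int_0^\infty e^{-zt}S_t\mathbf 1_{x_j}\,dt$. Then $0\le u\le1$, and
$$\mathcal E(u,f)+z\langle u,f\rangle=zm_{x_j}f(x_j)\qquad\text{for all }f.\tag{25}$$
Taking $f=u$ shows that $\mathcal E(u)$ is bounded. Consider any subsequence along which $u(x_i)\to u_i$ for all $i$ and $\nu u\to u_\infty$.

Take $f=h_{x_i}$ in (25). By Lemma 13(a) and (b), $\langle u,h_{x_i}\rangle\to M_iu_i$, and $h_{x_i}(x_j)=\mathbf 1_{i=j}$ for large $N$. With (24) we obtain
$$W_i(u_i-u_\infty)+zM_iu_i=zM_j\mathbf 1_{i=j}.\tag{26}$$

Taking $f=1$ gives $\sum_xm_xu(x)=m_{x_j}$. To pass to the limit in this sum, let $x\notin B_{x_j}$ and take $f=h_x$. By (10),
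$$zm_xu(x)\le z\langle u,h_x\rangle=-\mathcal E(u,h_x)\le C_x.$$
So $m_xu(x)\le m_x\wedge(C_x/z)$ outside $B_{x_j}$. Lemma 13(b) and (c) now yield
$$\sum_iM_iu_i=M_j.\tag{27}$$
Solving (26) for $u_i$ and substituting in (27) gives $u_\infty=\phi_j(z)/\Phi(z)$. Comparing with (23), we conclude that $u(x_i)\to v_i$ and $\nu u\to v_\infty$ along the full sequence.

**Step 3: fixed times.** Let $f_t=S_t\mathbf 1_{x_j}$. The spectral theorem gives
$$\mathcal E(f_t)\le \frac{m_{x_j}}t,\qquad\langle\partial_tf_t,\partial_tf_t\rangle\le \frac{m_{x_j}}{t^2},\qquad\mathcal E(\partial_tf_t)\le \frac{m_{x_j}}{t^3}.\tag{28}$$
By the second bound, for fixed $i$ the functions $t\mapsto f_t(x_i)$ are equicontinuous on compact subsets of $(0,\infty)$. By the last two bounds and (20) at $x_1$, so are the functions $t\mapsto\nu f_t$.

These functions take values in $[0,1]$, and Step 2 identifies the limits of their Laplace transforms. Hence for every $t>0$,
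$$f_t(x_i)\to P_i(Y_t=j),\qquad\nu f_t\to P_\infty(Y_t=j).$$
By (21) and (28), $\mu f_t$ has the same limit as $\nu f_t$.

The Markov property now gives pointwise convergence of the finite-dimensional mass functions. The limits are probability measures on finite states, so the convergence holds in total variation by Scheffé's lemma.

Finally, by dominated convergence,
$$\lim_N E\int_0^T\mathbf 1\{Y^N_t\ne Y^N_{\varepsilon\lceil t/\varepsilon\rceil}\}\,dt=E\int_0^T\mathbf 1\{Y_t\ne Y_{\varepsilon\lceil t/\varepsilon\rceil}\}\,dt ,$$
and the right side vanishes as $\varepsilon\to0$. The time-discretized processes converge in law, so the $L^1$ statement follows. ∎

## 7. Proof of Theorem 3

By scaling of the masses, the points $\phi_i(z)$ form a Poisson process of intensity $z^\alpha\sigma$ for a fixed measure $\sigma$. Its first moment $\bar\sigma$ is positive and at most $(1-\alpha)^{-1}\int c^{1-\alpha}\,\Pi(dc)<\infty$.

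Put $v=z^\alpha$. Truncation and Chebyshev's inequality give
$$\mathbb P\Big(\Big|\frac{\Phi(z)}v-\int_0^vy\,\sigma(dy)\Big|>\varepsilon\Big)\le v\,\sigma(v,\infty)+\frac1{\varepsilon^2v}\int_0^vy^2\,\sigma(dy).$$
Because $\bar\sigma<\infty$, this is summable along any geometric sequence $v\to\infty$. By Borel–Cantelli and the monotonicity of $\Phi$, almost surely
$$\Phi(z)\sim\bar\sigma z^\alpha\qquad(z\to\infty).$$

Next, $\phi_i(z)\le W_i\wedge(z^\alpha M_i^\alpha W_i^{1-\alpha})$. The expected number of $i$ with $M_i^\alpha W_i^{1-\alpha}>\varepsilon$ is $\varepsilon^{-1}\int c^{1-\alpha}\Pi(dc)<\infty$. So almost surely $\max_i\phi_i(z)=o(z^\alpha)$.

Fix an environment with these two properties. As $t\to0$, the process $\Gamma(t^\alpha\,\cdot)/t$ converges to an $\alpha$-stable subordinator. By the Dynkin–Lamperti theorem [B, Chapter III, Theorem 6], the probability that $t$ and $(1+\eta)t$ lie in the same jump interval of $\Gamma$ converges to the stated integral.

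It remains to exclude that they lie in two different jump intervals of the same type. By the stable limit, both intervals have length at least $\varepsilon t$ and come from jumps before time $At^\alpha$, outside an event whose limiting probability vanishes as $\varepsilon\to0$ and $A\to\infty$. Put $z=1/(\varepsilon t)$. The expected number of pairs of such jumps with equal types is at most
$$A^2t^{2\alpha}\sum_i\big(W_ie^{-\varepsilon tW_i/M_i}\big)^2\le A^2t^{2\alpha}\,\Phi(z)\max_i\phi_i(z)\to0 .\qquad∎$$

## 8. Proofs of Theorem 4 and Corollary 5

*Proof of Theorem 4.* Define $b_N'$ by $\mathbb P(\tau_x>b_N')=2^{-N}$. Repeat the Poisson approximation of Lemma 13 for the points $(\tau_x/b_N',(C_x^+)^{-1/L})$, using Proposition 12. The limit is a Poisson process of intensity $\alpha m^{-1-\alpha}dm$ with i.i.d. marks $\Lambda_i$.

The argument for (22) gives $\mathbb E\sum_x(\tau_x/b_N')\wedge\varepsilon\le K\varepsilon^{2\theta}$. So the Gibbs weights converge, jointly with the marks, to $(\xi_i)$.

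Since $C_x^-\le C_x^+$, Proposition 12 shows that $(C_x^-)^{-1/L}-(C_x^+)^{-1/L}\to0$ in probability. This difference is independent of $\tau_x$, so by a first-moment bound the same holds at each $y_i$. Moreover $\log m_{y_i}=O(\log L)$ in probability, and $\rho(U_{y_i})=1/(T_Nm_{y_i})$ is exponentially small in $N$. The positions $y_i$ are uniformly distributed distinct vertices.

We may therefore choose a coupling under which, almost surely,
$$\pi(y_i)\to\xi_i,\qquad m_{y_i}^{1/L}\to1,\qquad C_{y_i}^{-1/L}\to\Lambda_i,\qquad \widehat C_{y_i}^{\,-1/L}\to\Lambda_i,$$
and under which $\mathcal G_N$ and $y_j\notin B_{y_i}$ hold for large $N$, for any fixed $i\ne j$.

Let $I=\{i:\Lambda_i<\lambda\}$, which is nonempty, and fix $j\in I$. Put $t=t_N/T_N$ and $u=S_t\mathbf 1_{y_j}$. As in (28), $\mathcal E(u)\le m_{y_j}/t\to0$. So $\mu u-\nu u\to0$ by (21).

For $i\in I$, (20) gives
$$(u(y_i)-\nu u)^2\le \frac{2m_{y_j}}{t\,\widehat C_{y_i}}\to0.$$

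For $i\notin I$, the function $s\mapsto\langle S_s\mathbf 1_{y_j},h_{y_i}\rangle$ vanishes at $0$. By (10) its derivative is at most $C_{y_i}$. Hence
$$u(y_i)\le tC_{y_i}/m_{y_i}\to0.$$

Stationarity gives $\sum_x\pi(x)u(x)=\pi(y_j)$, and $(\pi(y_i))_i\to(\xi_i)_i$ in $\ell^1$. It follows that $\nu u$, $\mu u$ and $u(y_i)$ for $i\in I$ all converge to
$$\xi_j\Big/\sum_{i\in I}\xi_i .$$
These limits sum to one over $j\in I$. They do not change when $t_N$ is multiplied by a positive constant. The Markov property and Scheffé's lemma complete the proof. ∎

*Proof of Corollary 5.* Pass to a subsequence along which $(t_N/T_N)^{1/L}\to\lambda\in[0,\infty]$. Almost surely $\lambda$ is none of the $\Lambda_i$.

Suppose $\lambda>1$. By Theorem 4, the limiting probability of equal ranks at times $t_N$ and $st_N$ does not depend on $s\ne1$. For the K-process this probability tends to $1$ as $s\to1$, but is not identically $1$. So the limits differ.

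Suppose $\lambda\le1$. Fix $j$ and choose $\lambda'\in(1,\Lambda_j)$ different from every $\Lambda_i$. Put $t_N'=T_N(\lambda')^L$, which exceeds $t_N$ for large $N$. A reversible continuous-time chain satisfies $P_y(X(t)=y)\ge\pi(y)$ for all $t$. So by the Markov property and Theorem 4,
$$P_\mu(X(t_N)=y_j)\le \frac{P_\mu(X(t_N')=y_j)}{\pi(y_j)}\to0.$$
Thus the rank of $X(t_N)$ tends to infinity, whereas the K-process is almost surely finite at time $1$. ∎
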